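\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\pos}{\operatorname{pos}}

\title{Superexponential Chains for Green's Relations\\
in Finite Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how long a chain of $\gL$-, $\gJ$- or $\gR$-classes can be in a
semigroup of transformations on $n$ states. For a fixed number of generators,
Fleischer and Kufleitner gave the lower bound $\Omega(2^n/n^{9.5})$ for all
three relations. We show that for $\gL$ and $\gJ$ the maximal length is not
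exponential at all: it is $(n/\ln n)^n\, 2^{\Theta(n)}$, and two generators
suffice. For $\gR$, where $2^n$ is an upper bound, we raise the lower bound for
a fixed number of generators to $\Omega(2^n/(\sqrt{n\log n}\,\log\log n))$.
All lower bounds hold for transition semigroups of minimal automata.
\end{abstract}

\section{Introduction}

Let $S$ be a semigroup of mappings from an $n$-element set to itself, and let
$S^1$ be $S$ with a neutral element adjoined if necessary. Green's preorders on
$S$ are given by
\[
 s \le_\gR t \iff s \in tS^1, \qquad
 s \le_\gL t \iff s \in S^1t, \qquad
 s \le_\gJ t \iff s \in S^1tS^1 .
\]
The \emph{$\gR$-height} of $S$ is the largest number of elements in a strictly
descending chain for $\le_\gR$, and likewise for $\gL$ and $\gJ$. Since $S$ has
at most $n^n$ elements, no height exceeds $n^n$. In the semigroup of all
mappings, each height is only $n$. We are interested in the largest possible
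heights, in particular when $S$ is the transition semigroup $T(\autA)$ of a
minimal automaton $\autA$ over a small alphabet.

This problem was studied by Fleischer and Kufleitner~\cite{FK17}. They proved
that the $\gR$-height is at most $2^n$. They also constructed semigroups in
which all three heights are in $\Omega(2^n/\sqrt n)$, using exponentially many
generators, and minimal automata over a fixed alphabet for which all three are
in $\Omega(2^n/n^{9.5})$. The journal version~\cite{FK19} adds a study of unary
and binary alphabets. For $\gL$ and $\gJ$, the results of~\cite{FK17} leave the
whole range between $2^{n}$ and $n^n$ open, and we know of no later work that
narrows it. The $\gL$-chains in~\cite{FK17} are obtained by inverting injective
partial maps, a method which cannot give more than $2^n$. The relations between
the different heights of an abstract semigroup were determined by Brookes and
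Miller~\cite{BM24}.

Our main result is that the $\gL$-height and the $\gJ$-height can be as large as
$n^{n-o(n)}$. More precisely, they can come within a factor $e^{n+o(n)}$ of the
Bell number $B_n$, the number of partitions of an $n$-element set. The long
chains count through tuples of permutations in lexicographic order. In contrast
to~\cite{FK17}, we do not try to detect when a generator is applied at the wrong
moment. Instead, we make sure that no such application can set the counter back.
Two letters suffice, whereas with one letter all heights are at most $n$.

\begin{theorem}\label{thm:L}
There are minimal automata $\autA_n$ with $n$ states over a binary alphabet such
that the $\gL$-height and the $\gJ$-height of $T(\autA_n)$ are at least
\[
 \left(\frac{n}{(e^2+o(1))\ln n}\right)^{n}.
\]
Conversely, in every transformation semigroup on $n$ states, both heights are at
most
\[
 B_n+2^n=\left(\frac{n}{(e+o(1))\ln n}\right)^{n}.
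\]
\end{theorem}

For the $\gR$-height we keep the token machines of~\cite{FK17}. Their loss of a
factor $n^9$ is caused by auxiliary counters. We avoid almost all of it by
letting the auxiliary cells count as well whenever they are idle.

\begin{theorem}\label{thm:R}
There are minimal automata $\autA_n$ with $n$ states over a fixed alphabet such
that the $\gR$-height of $T(\autA_n)$ is in
\[
 \Omega\left(\frac{2^n}{\sqrt{n\log n}\,\log\log n}\right).
\]
\end{theorem}

Two gaps remain. We do not determine the constant between $e$ and $e^2$ in
Theorem~\ref{thm:L}, and we do not decide whether the $\gR$-height can be of
order $2^n$. The chains built for Theorem~\ref{thm:R} consist of maps of equal
rank. Such an $\gR$-chain has at most $\binom{n}{\lfloor n/2\rfloor}$ elements
over any alphabet, so among these chains our bound is optimal up to a factor
$O(\sqrt{\log n}\,\log\log n)$.

\section{Preliminaries}

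We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Maps act on the right and are
composed from left to right, so that $q\cdot fg=(q\cdot f)\cdot g$. A
\emph{(partial) transformation semigroup} on a finite set $Q$ of \emph{states}
is a set of (partial) maps $Q\to Q$ which is closed under composition. The
\emph{kernel} of a total map $f$ is the partition of $Q$ into the non-empty
preimages of single states. Automata are deterministic and complete, and
$T(\autA)$ is the semigroup generated by the actions of the letters of $\autA$.
Two states of an automaton are \emph{equivalent} if the same words lead from
them to a final state.

An \emph{$\gL$-chain} of length $\ell$ is a sequence
$s_1>_\gL\dots>_\gL s_\ell$; the notions of $\gR$-chain and $\gJ$-chain are
analogous. In a finite semigroup, every $\gL$-chain and every $\gR$-chain is a
$\gJ$-chain. We use the following two results from~\cite[Sections~2
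and~4]{FK17}.

\begin{proposition}[\cite{FK17}]\label{prop:images}
In a partial transformation semigroup on $n$ states, the elements of an
$\gR$-chain have pairwise different images. Hence the $\gR$-height is at most
$2^n$.
\end{proposition}

\begin{proposition}[\cite{FK17}]\label{prop:minimal}
For every partial transformation semigroup $S$ on $n$ states with $r$
generators, there is a minimal automaton $\autA$ with $n+2$ states and $r+1$
letters such that the $\gR$-height of $T(\autA)$ is at least that of $S$.
\end{proposition}

\section{Bounds for the Length of $\gL$-Chains and $\gJ$-Chains}

We begin with the upper bound. Its first half is the standard counterpart of
Proposition~\ref{prop:images} for kernels. The second half is a weak form of an
inequality of Brookes and Miller~\cite{BM24}; we include the short argument.

\begin{proposition}\label{prop:upper}
A transformation semigroup $S$ on $n$ states has $\gL$-height at most $B_n$ and
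$\gJ$-height less than $B_n+2^n$.
\end{proposition}

\begin{proof}
Let $s,u\in S$ be such that $us$ and $s$ have the same kernel. Then $u$ induces
a well-defined injective map on the blocks of this kernel. Some power $u^k$ with
$k\ge1$ therefore fixes every block. This means $u^ks=s$, and so $s\le_\gL us$.
Thus the elements of an $\gL$-chain have pairwise different kernels.

Now let $s_1,\dots,s_\ell$ be a $\gJ$-chain, say $s_{i+1}=x_is_iy_i$ with
$x_i,y_i\in S^1$. Put $X_i=x_{i-1}\cdots x_1$ and $Y_i=y_1\cdots y_{i-1}$. The
elements $X_is_1$ descend weakly for $\le_\gL$, and the elements $s_1Y_i$
descend weakly for $\le_\gR$. Suppose that neither descent is strict at some
index $i$, so that $X_is_1=uX_{i+1}s_1$ and $s_1Y_i=s_1Y_{i+1}v$ with
$u,v\in S^1$. Then
\[
 s_i=X_is_1Y_i=uX_{i+1}s_1Y_i=uX_{i+1}s_1Y_{i+1}v=us_{i+1}v,
\]
a contradiction. Hence $\ell-1\le(B_n-1)+(2^n-1)$.
\end{proof}

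\subsection{Lower Bounds over a Growing Alphabet}

Fix integers $d\ge1$ and $N\ge2$. We use a set $P=[d]\times[N]$ of
\emph{positions} and a set $C=[N]$ of \emph{colors}. The position $(i,y)$ lies
in \emph{row} $i$ and \emph{column} $y$. A \emph{coloring} is a map
$\gamma\colon P\cup C\to C$ which fixes every color and maps every row
bijectively onto $C$. There are $(N!)^d$ colorings. Let $\pos_\gamma(i,c)$ be
the column in which the color $c$ occurs in row $i$. The \emph{key} of $\gamma$
is the sequence
\[
 \pos_\gamma(d,N),\dots,\pos_\gamma(d,1),\ \
 \pos_\gamma(d-1,N),\dots,\pos_\gamma(d-1,1),\ \ \dots,\ \
 \pos_\gamma(1,N),\dots,\pos_\gamma(1,1).
\]
We write $\gamma'\prec\gamma$ if the key of $\gamma'$ is lexicographically
smaller than the key of $\gamma$. For instance, if $d=1$ and $N=3$, then listing
the colors by column gives
$123\succ213\succ132\succ231\succ312\succ321$.

Let $i\in[d]$, let $A\subseteq[N]$ be non-empty, and let $h\in[N]\setminus A$
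with $h<\max A$. Let $x$ be the least element of $A$ with $x>h$. The
\emph{shift} given by $(i,A,h)$ is the transformation of $P\cup C$ which
\begin{itemize}
\item maps $(i',y)$ to the color $y$ whenever $i'<i$,
\item maps $(i,y)$ to the color $|A\cap[y]|$ whenever $y\in A$,
\item maps $(i,h)$ to the position $(i,x)$,
\item and fixes all other positions and all colors.
\end{itemize}
Its \emph{type} is the pair $(i,|A|)$. If $f$ is a shift and $\gamma$ is a
coloring, then $f\gamma$ need not be a coloring. The next lemma shows that
passing through such maps never leads back to a larger coloring.

\begin{lemma}\label{lem:monotone}
Let $u$ be a non-empty product of shifts. If both $\gamma$ and $\gamma'=u\gamma$
are colorings, then $\gamma'\prec\gamma$.
\end{lemma}

\begin{proof}
Let $(i,k)$ be the lexicographically largest type of a factor of $u$. All
factors fix the positions in rows $i+1,\dots,d$, so $\gamma$ and $\gamma'$ agree
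on these rows. Moreover, every factor maps a position $(i,y)$ either to a color
in $[k]$ or to a position $(i,y')$ with $y'\ge y$.

For each color $c>k$, follow the position $(i,\pos_{\gamma'}(i,c))$ through the
factors of $u$. If this trajectory left row $i$, it would arrive at a color in
$[k]$. This color would be fixed by the remaining factors and by $\gamma$,
whereas $u\gamma$ maps the starting position to $c$. Hence the trajectory stays
in row $i$, and it ends in column $\pos_\gamma(i,c)$. Therefore
\begin{equation}\label{eq:weak}
 \pos_{\gamma'}(i,c)\le\pos_\gamma(i,c)\qquad\text{for all }c>k.
\end{equation}
These $N-k$ trajectories have different endpoints, so they never meet. Consider
a factor of type $(i,k)$, given by $(i,A,h)$. Just before it is applied, the
trajectories occupy $N-k$ different columns outside $A$. There are only $N-k$
such columns, so one of the trajectories is in column $h$ and moves to a larger
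column. Thus~\eqref{eq:weak} is strict for some $c>k$, and $\gamma'\prec\gamma$
follows.
\end{proof}

On the other hand, a shift can perform one step of the classical lexicographic
enumeration of permutations; see~\cite[Section~7.2.1.2]{Knuth}.

\begin{lemma}\label{lem:step}
If a coloring $\gamma$ is not minimal for $\prec$, then there is a shift $f$
such that $f\gamma$ is the immediate predecessor of $\gamma$.
\end{lemma}

\begin{proof}
In the minimal coloring, the colors decrease along every row. Let $i$ be the
least index of a row of $\gamma$ which is not decreasing. In this row, let $c$
be the least color which has a smaller color in an earlier column. Let
$x=\pos_\gamma(i,c)$, and let $h<x$ be the last column before $x$ with a color
less than $c$.

By the choice of $i$ and $c$, the part of the key after the entry
$\pos_\gamma(i,c)$ is as small as possible, given the entries up to this one.
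The largest value below $x$ which is available for this entry is $h$. The
predecessor of $\gamma$ is therefore obtained by moving $c$ to column $h$ and
making the rest of the key as large as possible. The latter means that the
colors $1,\dots,c-1$ fill the remaining columns of row $i$ in increasing order,
and that the rows $1,\dots,i-1$ become increasing.

Let $A$ consist of the columns other than $h$ whose color in row $i$ of $\gamma$
is at most $c$. Then $|A|=c-1$, and $x$ is the least element of $A$ above $h$.
For the shift $f$ given by $(i,A,h)$, the map $f\gamma$ is the coloring just
described.
\end{proof}

Let $\gamma_0\succ\gamma_1\succ\dots\succ\gamma_\ell$ be the list of all
colorings, where $\ell=(N!)^d-1$. Choose shifts $f_t$ with
$f_t\gamma_{t-1}=\gamma_t$, and put $s_t=f_tf_{t-1}\cdots f_1$.

\begin{proposition}\label{prop:chain}
For $1\le t<\ell$, there is no product $u$ of shifts, empty or not, such that
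$s_t=us_{t+1}$. In particular, the shifts generate a transformation semigroup on
$(d+1)N$ states with $\gL$-height at least $(N!)^d-1$.
\end{proposition}

\begin{proof}
We have $s_t\gamma_0=\gamma_t$. Hence $s_t=us_{t+1}$ implies
$\gamma_t=u\gamma_{t+1}$. By Lemma~\ref{lem:monotone}, this contradicts
$\gamma_t\succ\gamma_{t+1}$. Since $s_{t+1}=f_{t+1}s_t$, the sequence
$s_1,\dots,s_\ell$ is an $\gL$-chain.
\end{proof}

\subsection{Sweeps over a Binary Alphabet}

We now express the shifts by words over $\{a,b\}$, and we add a few small
automata which rule out all other words. Let $p\equiv1\pmod{12}$, let $q=p+12$,
and let $N=pq$. The numbers $3,4,p,q$ are pairwise coprime. Put $m=dN$, and
rename the position $(i,y)$ as $z_{(i-1)N+y}$. We add three states $z_0$, $g$
and $o$, and we define two transformations of $D=P\cup C\cup\{z_0,g,o\}$.
\begin{itemize}
\item The letter $a$ maps $z_t$ to $z_{t-1}$, with indices modulo $m+1$, and it
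maps $o$ to the color $N$. It fixes $g$ and all colors.
\item The letter $b$ acts as the cycle $z_0\mapsto o\mapsto g\mapsto z_0$, and
it maps each color $c$ to $c-1$, modulo $N$. It fixes $z_1,\dots,z_m$.
\end{itemize}

A \emph{block} is a word $ab^j$ with $j\ge0$. Its \emph{mark} is $j\bmod4$. It
is a \emph{keep}, a \emph{drop} or a \emph{lift} if $j\bmod 3$ is $0$, $1$ or
$2$, respectively. A \emph{sweep} is a product of $m+1$ blocks with the three
properties below. For $t\le m$, we assign its $t$-th block to the position
$z_t$, and thereby to a row.
\begin{enumerate}
\item[(S1)] The marks spell the word
$\bigl((0^{q-1}1)^{p-1}\,0^{q-1}2\bigr)^d\,3$. Thus the mark $2$ indicates the
end of a row.
\item[(S2)] There is exactly one lift, and a later block of the same row is a
drop. All blocks in earlier rows are drops. All blocks in later rows, as well as
the last block, are keeps.
\item[(S3)] Among the first $m$ blocks, the exponent $j$ is congruent to $1$
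modulo $N$ for drops and to $0$ otherwise. The sum of all $m+1$ exponents is
divisible by $N$.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
Every sweep maps $P\cup C$ into itself and acts on this set as a shift. Every
shift is obtained in this way.
\end{lemma}

\begin{proof}
Put a pebble on each state of $P\cup C$ and apply a sweep. By (S3), the pebbles
on the colors return to their starting points.

Let $1\le t\le m$. The letter $a$ of the $t$-th block brings the pebble from
$z_t$ to $z_0$ for the first time, and it leaves $o$ empty. A keep then leaves
this pebble on $z_0$. The lift moves it to $g$, which was empty so far, and
leaves $z_0$ and $o$ empty. A drop moves it to $o$, and moves the pebble on $g$,
if there is one, to $z_0$. A pebble which lies on $z_0$ at the end of the $t$-th
block is carried to $z_t$ by the remaining $m+1-t$ blocks. So the position of a
keep is fixed, and the position of the lift is mapped to the position of the
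next drop.

The pebble put on $o$ by the $r$-th drop is moved to the color $N$ by the next
letter $a$. At this moment, the number of letters $b$ read so far is congruent
to $r$ modulo $N$. The pebble therefore joins the one which started on the color
congruent to $r$, and it ends on this color.

Let the lift be at $(i,h)$, and let $A$ be the set of columns of the drops in
row $i$. Since each earlier row consists of $N$ drops, the action just described
is the shift given by $(i,A,h)$. Conversely, a shift prescribes which blocks are
keeps, drops and lifts. By the Chinese remainder theorem, there are exponents
which also satisfy (S1) and (S3).
\end{proof}

Let $K$ be the set of all sweeps.

\begin{lemma}\label{lem:control}
The language $K^*$ is the intersection of eight languages, each of which is
accepted by an automaton with $O(p+d)$ states. Moreover, if $uw\in K^*$ and
$w\in K^+$, then $u\in K^*$.
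\end{lemma}

\begin{proof}
Each of the automata rejects the words beginning with $b$. It stores the
exponent of the current block modulo $12$, and it evaluates the block when the
next $a$ or the end of the input is reached. The blocks with mark $3$ cut the
input into pieces, and we have to check that every piece is a sweep.

Three automata check (S1). The first verifies that the sequence of marks lies in
$((0^{q-1}\{1,2\})^+3)^*$. The second ignores the mark $0$ and verifies
membership in $((1^{p-1}2)^+3)^*$. The third ignores the marks $0$ and $1$ and
verifies membership in $(2^d3)^*$. They need $O(q)$, $O(p)$ and $O(d)$ states.
As the rows are delimited by the mark $2$, a fourth automaton checks (S2) with a
constant number of states. It suffices to check (S3) separately modulo $p$ and
modulo $q$. For each modulus, one automaton with $O(p)$ states checks the
individual exponents, and another one checks their sum in every piece.

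For the second claim, note that every sweep begins with $a$ and contains this
letter exactly $m+1$ times. Hence, in the factorization of $uw$ into sweeps, the
suffix $w$ starts at the beginning of a factor.
\end{proof}

\subsection{Main Result}

\begin{proposition}\label{prop:binary}
There is a constant $\kappa$ with the following property. For all $d,p,N$ as
above and all $n\ge(d+1)N+\kappa(p+d)$, there is a minimal automaton with $n$
states over $\{a,b\}$ whose transition semigroup has $\gL$-height at least
$(N!)^d-1$.
\end{proposition}

\begin{proof}
Take the disjoint union of $D$ and the eight automata of
Lemma~\ref{lem:control}. These automata keep their final states, and the only
final state in $D$ is the color $N$. Add non-final states $r_0,\dots,r_9$, where
$r_0$ is initial and $r_9$ is a sink. Let $r_j\cdot a=r_{j+1}$ for $j\le8$, let
$r_0\cdot b=z_1$, and let $r_j\cdot b$ be the initial state of the $j$-th
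automaton for $1\le j\le8$. Let $L$ be the accepted language and let $\autA$ be
its minimal automaton. It has at most $(d+1)N+\kappa(p+d)$ states for a suitable
constant $\kappa$.

All states in $P\cup C$ are reachable from $z_1$, and they are pairwise
inequivalent. Indeed, the word $b^c$ is accepted from the color $c$ and from no
other state of $P\cup C$, and the word $a^tba$ is accepted from $z_t$ and from
no other state of $P$.

Let $w_t$ be a sweep which acts as the shift $f_t$, and let
$v_t=w_tw_{t-1}\cdots w_1$. We claim that $v_1,\dots,v_\ell$ represent an
$\gL$-chain of $T(\autA)$. Clearly $v_{t+1}\le_\gL v_t$. Suppose that $v_t$ and
$uv_{t+1}$ have the same action on $\autA$ for some $u\in\{a,b\}^*$. Then, from
any reachable state of the automaton constructed above, these two words lead to
equivalent states. Since all eight automata accept $v_t$, they also accept
$uv_{t+1}$. Lemma~\ref{lem:control} yields $u\in K^*$. By Lemma~\ref{lem:sweep},
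the word $u$ acts on $P\cup C$ as a product of shifts, and both $v_t$ and
$uv_{t+1}$ map $P\cup C$ into itself. As the states in this set are
inequivalent, the two words have the same action on it. This contradicts
Proposition~\ref{prop:chain}.

It remains to reach exactly $n$ states. The empty language is a left quotient of
$L$, so the left quotients of $a^jL$ are those of $L$ together with
$aL,\dots,a^jL$. Their number is unbounded and grows by at most one when $j$
grows by one. Hence, for some $j\ge0$, the minimal automaton of $a^jL$ has $n$
states. It contains $\autA$ as a subautomaton, so $v_1,\dots,v_\ell$ still
represent an $\gL$-chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
The upper bound follows from Proposition~\ref{prop:upper} and the estimate
$\ln B_n=n\ln n-n\ln\ln n-n+o(n)$; see~\cite[Chapter~6]{deBruijn}.

For the lower bound, let $n$ be large and let $d=\lfloor\ln n\rfloor$. Let
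$p\equiv1\pmod{12}$ be maximal such that $N=p(p+12)$ satisfies
$(d+1)N+\kappa(p+d)\le n$. Then $p=O(\sqrt{n/\ln n})$, and maximality gives
$(d+1)N=n-O(\sqrt{n\ln n})$. In particular, $N=(1+o(1))\,n/\ln n$, so that
$\ln N=\ln n-\ln\ln n+o(1)$ and $N\ln N=n+o(n)$. Using $N!\ge(N/e)^N$, we obtain
\begin{align*}
 \ln\,(N!)^d &\ge dN(\ln N-1)
   =\bigl(n-N-O(\sqrt{n\ln n})\bigr)(\ln N-1)\\
  &=n\ln n-n\ln\ln n-2n+o(n).
\end{align*}
Proposition~\ref{prop:binary} now gives the bound for the $\gL$-height, and
hence also for the $\gJ$-height.
\end{proof}

\section{Bounds for the Length of $\gR$-Chains}

Following~\cite{FK17}, a \emph{token machine} consists of a finite set of
\emph{cells} and a set of \emph{instructions}, which are partial maps on the
cells. All our instructions are injective. A \emph{configuration} is a set of
cells, each of which we think of as carrying a token. For configurations $R$ and
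$R'$ of the same size, we write $R\to R'$ if $R\cdot w=R'$ for some possibly
empty word $w$ of instructions. No token is lost along such a word. A
\emph{ladder} of length $\ell$ is a sequence $R_1,\dots,R_\ell$ of
configurations of the same size such that $R_t\to R_{t+1}$ and
$R_{t+1}\not\to R_t$ for all $t<\ell$.

\begin{lemma}\label{lem:ladder}
If a token machine with $n$ cells and $r$ instructions has a ladder of length
$\ell$, then some partial transformation semigroup on $n$ states with $r+1$
generators has $\gR$-height at least $\ell$.
\end{lemma}

\begin{proof}
As generators we take the instructions and the partial identity $\iota$ with
domain $R_1$. Choose words $w_t$ with $R_t\cdot w_t=R_{t+1}$. The element
$s_t=\iota w_1\cdots w_{t-1}$ has image $R_t$, and $s_{t+1}\le_\gR s_t$. If
$s_t=s_{t+1}v$ for a word $v$ of generators, then $R_{t+1}\cdot v=R_t$. As no
token is lost, every occurrence of $\iota$ in $v$ fixes the current
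configuration and can be deleted. This gives $R_{t+1}\to R_t$, a contradiction.
\end{proof}

\subsection{Counting with a Small Workspace}

Let $T=\{t_0,\dots,t_{m-1}\}$ be a set of cells. The \emph{value} of
$X\subseteq T$ is $\sum_{t_j\in X}2^j$. As in~\cite{FK17}, we enumerate the
$k$-element subsets of $T$ by increasing value, and we certify that a cell is
occupied by counting empty cells. What we need in addition is that all auxiliary
cells are in a fixed configuration before and after each step.

\begin{lemma}\label{lem:counter}
There is a constant $c$ with the following property. For all $1\le k<m$, there
is a token machine with at most $c$ instructions whose cells are those of $T$
and those of a further set $W$ with $|W|\le c\log m$. Its instructions map cells
of $T$ to $T$ and cells of $W$ to $W$. Moreover, there are sets $U,V\subseteq W$
of equal size such that, for all $k$-element sets $X,Y\subseteq T$:
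\begin{enumerate}
\item[(a)] If $X\cup U\to Y\cup V$, then $Y$ has a larger value than $X$.
\item[(b)] If $Y$ is the next $k$-element set after $X$ in the order of values,
then $X\cup U\to Y\cup V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use five operations on $T$: the identity, the cyclic rotations in both
directions, the exchange of $t_0$ and $t_1$, and the \emph{test}, which is
undefined on $t_0$ and fixes all other cells. They are issued by a
nondeterministic Turing machine with one tape, each of whose transitions is
labeled by an operation. The tape initially holds $m$ and $k$ in binary. The
Turing machine keeps track of the net rotation modulo $m$. It can therefore test
any cell, or exchange any two neighboring cells, and then rotate back. It runs
the following program.
\begin{enumerate}
\item Choose $j\in\{0,\dots,m-2\}$, and perform any number of exchanges of
neighboring cells among $t_0,\dots,t_{j-1}$.
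\item Go through $t_0,\dots,t_{m-1}$ once, and test exactly $m-k$ of these
cells, including $t_{j+1}$ but not $t_j$.
\item Exchange $t_j$ and $t_{j+1}$. Erase the tape, return the head to its first
square, and halt.
\end{enumerate}
The program does not depend on $m$ or $k$, it uses $O(\log m)$ squares, and it
has a unique halting configuration.

Suppose that a halting run transforms $X$ into $Y$ without losing a token. In
step~2, the $k$ tokens then lie on the $k$ untested cells. So $t_j$ is occupied
and $t_{j+1}$ is empty. Hence $t_{j+1}\in Y\setminus X$, and $X$ and $Y$ agree
on all higher cells, which shows that the value increases. Conversely, write a
non-maximal $k$-element set in binary as $w\,0\,1^i0^l$ with $i\ge1$. The next
$k$-element set is $w\,1\,0^{l+1}1^{i-1}$, and it is produced by a run with
$j=i+l-1$.

It remains to simulate the Turing machine on $W$. We use one cell for each of
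its states, and one cell for each pair of a square and a tape symbol. The
squares are arranged in a ring, with the scanned square at place $0$. A
configuration of the Turing machine is encoded by one token for the state and
one token for each square. For every transition there is one instruction, acting
as follows. Among the state cells, it is defined only on the source state, which
it maps to the target state. At place $0$, it is defined only on the symbol
read, which it maps to the symbol written. It then rotates the ring of squares
according to the movement of the head. On $T$, it acts as the label of the
transition. These instructions are injective. Let $U$ and $V$ encode the initial
and the halting configuration. The words which lose no token of $U$ are exactly
the runs of the Turing machine, and (a) and (b) follow.
\end{proof}

\subsection{Reusing the Workspace}

Between two steps of this counter, the cells of $W$ are not needed. We use them
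to climb a ladder of a second machine.

\begin{lemma}\label{lem:reuse}
Let $c,m,k,W$ be as in Lemma~\ref{lem:counter}. Suppose that a token machine
with $2h$ cells and $r$ instructions, where $h\ge|W|$, has a ladder
$F_1,\dots,F_\ell$ of $h$-element sets. Then there is a token machine with
$m+2h+2$ cells and at most $r+c+2$ instructions which has a ladder of length
$\binom mk\ell$ consisting of $(k+h+1)$-element sets.
\end{lemma}

\begin{proof}
Let $Z$ be the set of cells of the given machine, and identify $W$ with a subset
of $Z$. Since $h\ge|W|$, we can choose $E\subseteq Z\setminus W$ with
$|E|=h-|U|$. The new machine has the cells of $T$ and $Z$ and two further cells
$\varphi$ and $\sigma$. Its instructions are the following.
\begin{itemize}
\item The \emph{fast} instructions are those of the given machine. They fix $T$
and $\varphi$, and they are undefined on $\sigma$.
\item The \emph{slow} instructions are those of Lemma~\ref{lem:counter}. They
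fix $Z\setminus W$ and $\sigma$, and they are undefined on $\varphi$.
\item The instruction $\alpha$ fixes $T$, maps $\varphi$ to $\sigma$, and maps
$F_\ell$ bijectively onto $U\cup E$.
\item The instruction $\beta$ fixes $T$, maps $\sigma$ to $\varphi$, and maps
$V\cup E$ bijectively onto $F_1$.
\end{itemize}
On all other cells, $\alpha$ and $\beta$ are undefined.

Consider the configurations $X\cup F_t\cup\{\varphi\}$, where $X$ is a
$k$-element subset of $T$ and $t\in[\ell]$. Order them first by the value of $X$
and then by $t$. Each of them leads to the next one. For $t<\ell$ this is done
by fast instructions, and for $t=\ell$ by a word $\alpha w\beta$ with $w$ taken
from Lemma~\ref{lem:counter}(b).

Now take any word leading from $X\cup F_t\cup\{\varphi\}$ to
$Y\cup F_{t'}\cup\{\varphi\}$. The token on $\{\varphi,\sigma\}$ survives, so
the word is a product of fast instructions and of factors $\alpha w\beta$ with
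$w$ a word of slow instructions. There are $k$ tokens on $T$ and $h$ tokens on
$Z$ at all times. Hence the tokens on $Z$ form the set $U\cup E$ just after each
$\alpha$, and they form the set $V\cup E$ just before each $\beta$. By
Lemma~\ref{lem:counter}(a), every factor $\alpha w\beta$ increases the value on
$T$. So either $Y$ has a larger value than $X$, or the word is a product of fast
instructions. In the second case $Y=X$ and $F_t\to F_{t'}$ in the given machine,
which implies $t\le t'$. Thus the configurations form a ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $2^n\lambda_j(n)$ be the maximal length of a ladder of
$\lfloor n/2\rfloor$-element sets in a token machine with $n$ cells and at most
$j(c+2)$ instructions. A single configuration is a ladder, so
$\lambda_0(n)\ge2^{-n}$.

For large $n$, put $h=\lceil c\log n\rceil$, $m=n-2h-2$ and
$k=\lfloor m/2\rfloor$. Then $h\ge|W|$ and $k+h+1=\lfloor n/2\rfloor$. Since
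$\binom mk\ge2^m/(2\sqrt m)$, Lemma~\ref{lem:reuse} yields
\[
 \lambda_{j+1}(n)\ \ge\ 2^{-n}\binom mk\,2^{2h}\lambda_j(2h)
 \ \ge\ \frac{\lambda_j\bigl(2\lceil c\log n\rceil\bigr)}{8\sqrt n}.
\]
For $j=0$, this shows that $\lambda_1(n)\in\Omega(n^{-\mu})$ for some constant
$\mu$. Three more applications give
\begin{align*}
 \lambda_2(n)&\in\Omega\bigl(n^{-1/2}(\log n)^{-\mu}\bigr),\\
 \lambda_3(n)&\in\Omega\bigl((n\log n)^{-1/2}(\log\log n)^{-\mu}\bigr),\\
 \lambda_4(n)&\in\Omega\bigl((n\log n\log\log n)^{-1/2}
                 (\log\log\log n)^{-\mu}\bigr).
\end{align*}
In particular, $\lambda_4(n)\in\Omega(1/(\sqrt{n\log n}\,\log\log n))$. The
theorem follows by applying Lemma~\ref{lem:ladder} and
Proposition~\ref{prop:minimal} to a machine with $n-2$ cells and $4(c+2)$
instructions.
\end{proof}

\end{document}
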